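\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\St}{\widetilde{S}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Mumford curves covering $p$-adic Shimura curves:\\
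a proof by matrices of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Amor\'os and Milione which builds a
Mumford curve of genus $(p+1)/2$ from the quaternions of norm $p$ in a definite
Eichler order of class number $1$. Modulo $p$ these quaternions are matrices of
rank one, and their images run through the lines of $\F_p^2$. This yields the
Schottky group, its rank and its index, without unique factorisation, strong
approximation or the Bruhat--Tits tree. The original statement needs a
correction: the curve covers the Atkin--Lehner quotient $X(Dp,N)/w_p$, and in
general it does not cover $X(Dp,N)$. We show that a double cover of it, of genus
$p$, does cover $X(Dp,N)$ over $\Q_{p^2}$.
\end{abstract}

{\small
\noindent\textbf{Mathematics Subject Classification (2020)} 11G18, 11R52, 14G35, 14G22.

\smallskip
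\noindent\textbf{Keywords} Shimura curves, Schottky groups, quaternion orders.
}

\section*{Introduction}

At a prime dividing its discriminant, a Shimura curve is a twisted quotient of
the $p$-adic upper half-plane, by the work of \v{C}erednik \cite{Ce} and
Drinfel'd \cite{Dr}. The uniformising group comes from a definite quaternion
algebra and may have torsion. For computations one wants a Schottky subgroup of
small index with explicit generators.

Gerritzen and van der Put \cite[Ch.~IX]{GvdP} found such subgroups for
discriminant $2p$, starting from the arithmetic of Hurwitz \cite{Hu}. Amor\'os
and Milione \cite{AM} extended the construction to other Eichler orders of class
number $1$. The purpose of this note is to give a simpler proof of their main
result, which reads as follows.

\begin{teoA}
Let $\OO$ be an Eichler order of level $N$ in the definite quaternion algebra
$H$ over $\Q$ of discriminant $D$. Let $p\nmid DN$ be an odd prime, and fix an
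embedding $\Phi_p:H\hookrightarrow\M_2(\Q_p)$. Suppose that:
\begin{enumerate}[$(i)$]
\item the one-sided ideal class number $h(D,N)$ of $\OO$ is $1$;
\item for some $\xi\in\OO$ with $2\in\xi\OO$, reduction modulo $\xi\OO$ is a
bijection from $\OO^\times/\Z^\times$ onto the image $(\OO/\xi\OO)_r^\times$ of
$(\OO/\Nm(\xi)\OO)^\times$ in $\OO/\xi\OO$;
\item the set $\St:=\{\pi\in\OO\mid \Nm(\pi)=p,\ \pi-1\in\xi\OO\}$ has no
element of trace $0$.
\end{enumerate}
Then the image $S$ of $\Phi_p(\St)$ in $\PGL_2(\Q_p)$ has $p+1$ elements, and
there is a Mumford curve $C$ over $\Q_p$ such that:
\begin{enumerate}[$(a)$]
\item the genus of $C$ is $(p+1)/2$;
\item $C$ is a cover of degree $\#\OO^\times/\Z^\times$ of
$(X(Dp,N)/w_p)\otimes_\Q\Q_p$;
\item the Schottky group of $C$ is generated by $S$, and one element from each
pair $\{s,s^{-1}\}\subseteq S$ gives a free basis.
\end{enumerate}
\end{teoA}

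Here $X(Dp,N)$ is the Shimura curve of discriminant $Dp$ and level $N$, and
$w_p$ is its Atkin--Lehner involution at $p$. In the statement of \cite{AM}, the
base of the cover is $X(Dp,N)\otimes\Q_p$ itself. \emph{Read literally, that
statement is false}: in Example \ref{ex13} all the hypotheses hold and the
Shimura curve has larger genus than $C$. The cover constructed in the proof of
\cite[Corollary 3.14]{AM} is the one in $(b)$, so Theorem A has the full content
of what is proved there. For the Shimura curve itself we prove the following,
with no need for $(iii)$.

\begin{teoB}
Suppose that $(i)$ and $(ii)$ hold, and fix $s_0\in S$. The elements
$ss_0^{-1}$, for $s\in S\smallsetminus\{s_0\}$, freely generate a Schottky
group. Its Mumford curve $C_+$ has genus $p$, and over $\Q_{p^2}$ it covers
$X(Dp,N)$ with degree $\#\OO^\times/\Z^\times$. An unramified quadratic twist of
$C_+$ covers $X(Dp,N)\otimes_\Q\Q_p$ with the same degree.
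\end{teoB}

When $(iii)$ fails, Schottky subgroups of rank $p$ were found by computer for
$p\leq 2000$ in \cite[Remarks 3.15]{AM}.

Two routes to groups of this kind are known. The first is that of \cite{AM}. It
establishes a unique factorisation theorem in $\OO$, identifies a congruence
subgroup by comparing two split exact sequences (one obtained from strong
approximation), and finds the rank by a separate count of representations of
$p$. The second is familiar from Lubotzky, Phillips and Sarnak \cite{LPS} (see
\cite[\S7.4]{Lu}). One shows that a congruence subgroup is a complement to
$\OO^\times/\Z^\times$, and uses class number $1$ to see that it acts simply
transitively on the homothety classes of lattices in $\Q_p^2$. One then invokes
the theorem that these classes form a tree, and the structure theorem for groups
acting freely on trees \cite{Se}. Simply transitive groups have recently been
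constructed in much greater generality by Mendel and Yu \cite{MY} and by Vast
\cite{Va}; we rely on \cite{MV} for an account of these works and of their
relation to \cite{AM}.

Our proof applies $(i)$ only to $p+1$ ideals and $(ii)$ only to elements of norm
$p$. They show that \emph{each line of $\F_p^2$ is the image modulo $p$ of
exactly one element of $S$}. The rank is then half the number of lines. The
index comes from the fact that the image of a singular matrix lies in a line.
Freeness comes from the fact that a product of matrices of rank one vanishes
only if the product of two adjacent factors does. No congruence subgroup or tree
is needed, and the argument also works in a case where no $\xi$ exists (Example
\ref{ex7}).

The individual devices are classical. Normalising a quaternion by a congruence,
and dividing by quaternions of prime norm, go back to \cite{Hu}. Indexing those
quaternions by $\PP^1(\F_p)$ is standard; see for instance \cite{FGS}. Proving
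freeness by reduction modulo a prime is the usual way to construct free groups
of rotations \cite[Ch.~2]{Wa}. What we add is the observation that these devices
suffice.

Section \ref{Sec1} states the two general theorems that turn groups into curves,
on which \cite{AM} also relies. Section \ref{Sec2} contains two lemmas on
quaternions of norm $p$. In Section \ref{Sec3} we prove Theorem A, and then
recover the congruence description and the fundamental domain given in
\cite{AM}. Theorem B is proved in Section \ref{Sec4}, and Section \ref{Sec5}
contains the examples.

\subsection*{Notation}
We write $\Nm$, $\Tr$ and $\alpha\mapsto\overline\alpha$ for the reduced norm,
the reduced trace and the conjugation of $H$. For $0\neq\alpha\in\OO$ one has
$\Nm(\alpha)>0$ and $[\OO:\alpha\OO]=\Nm(\alpha)^2$. Condition $(i)$ means that
every locally principal right ideal of $\OO$ is principal. For these basic facts
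see \cite{Vo}.

Since $p\nmid DN$, the order $\OO\otimes\Z_p$ is maximal. Conjugating $\Phi_p$
does not affect the theorems, so we may assume that it identifies
\[
\OO\otimes\Z_p=\M_2(\Z_p),\qquad \OO/p\OO=\M_2(\F_p),\qquad \Nm=\det.
\]
We omit $\Phi_p$ from now on, and write $[\alpha]$ for the class of
$\alpha\in H^\times$ in $\PGL_2(\Q_p)$. Two quaternions of equal norm have the
same class exactly when they agree up to sign. Thus $S=\St/\{\pm1\}$, and
$U:=\OO^\times/\Z^\times$ is a subgroup of $\PGL_2(\Z_p)$. Finally,
$\Q_{p^2}/\Q_p$ is the unramified extension of degree $2$.

\section{$p$-adic uniformisation}\label{Sec1}

Let $\Hp$ be the $p$-adic upper half-plane, the rigid analytic space over $\Q_p$
whose $\Cp$-points are $\PP^1(\Cp)\smallsetminus\PP^1(\Q_p)$.

\begin{teo}[{Mumford \cite{Mu}; see also \cite[Ch.~III]{GvdP}, \cite[\S3]{Ku}}]
\label{Mumford}
Let $\Delta\subseteq\PGL_2(\Q_p)$ be a discrete cocompact subgroup. Then
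$\Delta\backslash\Hp$ is the analytification of a smooth projective curve
$X_\Delta$ over $\Q_p$. A subgroup $\Delta'\subseteq\Delta$ of finite index
gives a cover $X_{\Delta'}\to X_\Delta$ of degree $[\Delta:\Delta']$. If
$\Delta$ is free of rank $g$, then it is a Schottky group, and $X_\Delta$ is its
Mumford curve, of genus $g$.
\end{teo}

The image of $\OO[1/p]^\times$ in $\PGL_2(\Q_p)$ is, after clearing denominators,
\[
\Gamma_p:=\{[\alpha]\mid \alpha\in\OO,\ \Nm(\alpha)=p^n\text{ for some }n\geq0\}.
\]
The classes with $n$ even form a subgroup $\Gamma_{p,+}$ of index $2$. Let $w$
be the involution of $X_{\Gamma_{p,+}}$ induced by the other coset.

\begin{teo}[{\v{C}erednik \cite{Ce}, Drinfel'd \cite{Dr}; see
\cite[Ch.~III]{BC}, \cite[\S4]{JL1}}]\label{CD}
The group $\Gamma_p$ is discrete and cocompact. The curve
$X(Dp,N)\otimes_\Q\Q_p$ is the twist of $X_{\Gamma_{p,+}}$ by $w$ with respect
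to $\Q_{p^2}/\Q_p$, and $w$ corresponds to $w_p$.
\end{teo}

The twist disappears in the quotient by $w$ (cf.\ \cite{JL2}), so that
\begin{equation}\label{AL}
X_{\Gamma_p}\simeq (X(Dp,N)/w_p)\otimes_\Q\Q_p.
\end{equation}

\section{Modular arithmetic of the quaternions of norm $p$}\label{Sec2}

In Sections \ref{Sec2}--\ref{Sec4} we assume $(i)$ and $(ii)$. We first reduce
modulo $\xi$, writing $\alpha\equiv\beta$ for $\alpha-\beta\in\xi\OO$. Such a
congruence may be multiplied on the right by any element of $\OO$. Since
$2\in\xi\OO$, we have $p\equiv-1\equiv1$.

\begin{lemma}\label{modxi}
The set $\St$ is stable under change of sign and under conjugation. For every
$\pi\in\OO$ of norm $p$ there is a unit $\varepsilon\in\OO^\times$, unique up to
sign, with $\pi\varepsilon\in\St$.
\end{lemma}

\begin{proof}
If $\pi\in\St$, then $-\pi\equiv-1\equiv1$ and
$\overline\pi\equiv\pi\overline\pi=p\equiv1$.

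Now let $\pi$ be any element of norm $p$. As $\Nm(\xi)$ divides $\Nm(2)=4$ and
$\pi\overline\pi=p$ is odd, $\pi$ is invertible modulo $\Nm(\xi)\OO$. By $(ii)$
there is a unit $\varepsilon$, unique up to sign, with
$\pi\equiv\varepsilon^{-1}$, that is, with $\pi\varepsilon\equiv1$.
\end{proof}

Since $[\pi]^{-1}=[\overline\pi]$, it follows that $S=S^{-1}$.

Next we reduce modulo $p$. For $\alpha\in\M_2(\Z_p)$, let $\im\alpha$ and
$\ker\alpha$ denote the image and the kernel of $\alpha$ \emph{acting on
$\F_p^2$}. Each line $\ell\subseteq\F_p^2$ defines a right ideal of index $p^2$
in $\OO$,
\[
I_\ell:=\{\alpha\in\OO\mid\im\alpha\subseteq\ell\}.
\]

\begin{lemma}\label{modp}
If $\pi\in\OO$ has norm $p$, then $\im\pi$ is a line,
$\ker\pi=\im\overline\pi$, and $\pi\OO=I_{\im\pi}$. The map
$[\pi]\mapsto\im\pi$ is a bijection from $S$ onto the set of lines of $\F_p^2$.
In particular $\#S=p+1$ and $\#\St=2(p+1)$.
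\end{lemma}

\begin{proof}
The determinant of $\pi$ is divisible by $p$ but not by $p^2$, so $\pi$ has rank
one modulo $p$. The same holds for $\overline\pi$, and $\pi\overline\pi=p$ gives
$\ker\pi=\im\overline\pi$. The inclusion $\pi\OO\subseteq I_{\im\pi}$ is an
equality because both sides have index $p^2$.

Conversely, let $\ell$ be a line. The ideal $I_\ell$ is locally principal: away
from $p$ it is generated by $1$, and at $p$ by any matrix whose columns are a
basis of the preimage of $\ell$ in $\Z_p^2$. By $(i)$ we have $I_\ell=\pi\OO$
for some $\pi$, and $\Nm(\pi)=p$ because the index is $p^2$. The elements of
norm $p$ with image $\ell$ are thus the generators of $\pi\OO$, which form the
coset $\pi\OO^\times$. By Lemma \ref{modxi}, this coset contains exactly one
element of $\St$ up to sign.
\end{proof}

\section{Mumford curves from the quaternions of norm $p$}\label{Sec3}

\subsection{Generators of the Schottky group}

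Let $\Gamma\subseteq\Gamma_p$ be the group generated by $S$. A word
$s_1\cdots s_n$ with letters in $S$ is \emph{reduced} if $s_{k+1}\neq s_k^{-1}$
for all $k<n$. As $S=S^{-1}$, every element of $\Gamma$ is represented by a
reduced word.

\begin{prop}\label{main}
We have $\Gamma_p=\Gamma U$, and no non-empty reduced word represents an element
of $\PGL_2(\Z_p)$. In particular $\Gamma\cap U=\{1\}$ and
$[\Gamma_p:\Gamma]=\#U$.
\end{prop}

\begin{proof}
Let $\alpha\in\OO$ have norm $p^n$. If $n=0$, then $\alpha$ is a unit. If $n>0$,
then $\im\alpha$ lies in a line, so Lemma \ref{modp} gives $\alpha=\pi\alpha'$
with $\pi\in\St$ and $\alpha'\in\OO$ of norm $p^{n-1}$. By induction,
\begin{equation}\label{division}
\alpha=\pi_1\cdots\pi_n\,\varepsilon,\qquad \pi_k\in\St,\quad
\varepsilon\in\OO^\times.
\end{equation}
Hence $\Gamma_p=\Gamma U$.

Now let $[\pi_1]\cdots[\pi_n]$ be a reduced word, with $n\geq1$ and
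$\pi_k\in\St$. Since $[\pi_{k+1}]\neq[\overline\pi_k]$, Lemma \ref{modp} gives
\[
\im\pi_{k+1}\neq\im\overline\pi_k=\ker\pi_k.
\]
So $\pi_k$ maps the line $\im\pi_{k+1}$ onto the line $\im\pi_k$, and therefore
$\im(\pi_1\cdots\pi_n)=\im\pi_1$. An integral scalar multiple of a matrix in
$\GL_2(\Z_p)$ has rank $0$ or $2$ modulo $p$. Our product has rank $1$, so its
class is not in $\PGL_2(\Z_p)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $\#S=p+1$ by Lemma \ref{modp}. If $\pi\in\St$ and $[\pi]=[\pi]^{-1}$,
then $\overline\pi=\pm\pi$. The sign $+$ is impossible because $p$ is not a
square in $\Q$, and the sign $-$ is excluded by $(iii)$. Hence $S$ consists of
$(p+1)/2$ pairs $\{s,s^{-1}\}$. By Proposition \ref{main} no non-empty reduced
word is trivial, so one element from each pair gives a free basis of $\Gamma$.
By the same proposition $\Gamma$ has index $\#U$ in $\Gamma_p$, so it is
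discrete and cocompact. Theorem \ref{Mumford} and \eqref{AL} now give $(a)$,
$(b)$ and $(c)$ for $C:=X_\Gamma$.
\end{proof}

\begin{remark}\label{general}
Condition $(ii)$ entered only through Lemma \ref{modxi}. So, under $(i)$, the
conclusions of Theorem A hold for any set $\St\subseteq\OO$ of elements of norm
$p$ and non-zero trace that has the properties listed in that lemma.
\end{remark}

\subsection{The congruence subgroup and its fundamental domain}

The next two statements are not needed for Theorems A and B. They recover the
further descriptions of $\Gamma$ in \cite[Theorems 3.5 and 3.13$(b)$]{AM}. Let
$\Gamma_p(\xi)$ be the set of classes $[\alpha]$ with $\alpha\in\OO[1/p]^\times$
and $\alpha-1\in\xi\OO[1/p]$.

\begin{prop}
We have $\Gamma=\Gamma_p(\xi)$. Whether or not $(iii)$ holds, this group is
presented by the generators $S$ and the relations $[\pi][\overline\pi]=1$, for
$\pi\in\St$.
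\end{prop}

\begin{proof}
Since $p\equiv1$, clearing denominators shows that $\Gamma_p(\xi)$ consists of
the classes of those $\alpha\in\OO$ of $p$-power norm with $\alpha\equiv1$. For
$\pi\in\St$ and $\beta\in\OO$ we have $\pi\beta\equiv\beta$. Hence any product
\eqref{division} satisfies $\alpha\equiv\varepsilon$, and by $(ii)$ we have
$\alpha\equiv1$ if and only if $\varepsilon=\pm1$. This proves the equality. The
relations turn any word into a reduced one, and by Proposition \ref{main} a
reduced word is trivial only if it is empty.
\end{proof}

Give $\PP^1(\Cp)$ the ultrametric distance $|z_0z_1'-z_1z_0'|$, computed with
coordinate vectors of sup-norm $1$, where $|p|=1/p$. For $\ell\in\PP^1(\F_p)$
let $B_\ell^-\subseteq B_\ell^+$ be the open and closed balls of radius
$1/\sqrt p$ about a point of $\PP^1(\Q_p)$ that reduces to $\ell$. They do not
depend on this point, the $p+1$ closed balls are pairwise disjoint, and
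$\kappa B_\ell^\pm=B_{\kappa\ell}^\pm$ for $\kappa\in\GL_2(\Z_p)$.

\begin{prop}
Every $\pi\in\St$ maps $\PP^1(\Cp)\smallsetminus B^{\mp}_{\im\overline\pi}$ onto
$B^\pm_{\im\pi}$. Thus, under $(iii)$, the set
$\PP^1(\Cp)\smallsetminus\bigcup_\ell B_\ell^-$ is a good fundamental domain for
$\Gamma$ in the sense of \cite[Ch.~I]{GvdP}.
\end{prop}

\begin{proof}
Since $\im\overline\pi=\ker\pi$, it suffices to show that every
$\pi\in\M_2(\Z_p)$ with $\det\pi\in p\Z_p^\times$ maps the complement of
$B^\mp_{\ker\pi}$ onto $B^\pm_{\im\pi}$. This assertion is unchanged when $\pi$
is multiplied on either side by an element of $\GL_2(\Z_p)$, so we may take
$\pi=\mathrm{diag}(p,1)$. It then says that $z\mapsto pz$ maps
$\{|z|\leq\sqrt p\}$ onto $\{|z|\leq1/\sqrt p\}$, and likewise with strict
inequalities. Under $(iii)$ the free generators therefore pair off the $p+1$
balls, by Lemma \ref{modp}, as the definition of a good fundamental domain
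requires.
\end{proof}

\section{Application to the Shimura curve itself}\label{Sec4}

To cover $X(Dp,N)$ we pass to the group $\Gamma_+:=\Gamma\cap\Gamma_{p,+}$ of
words of even length.

\begin{proof}[Proof of Theorem B]
Put $g_s:=ss_0^{-1}$, so that $g_{s_0}=1$. As $st^{-1}=g_sg_t^{-1}$ and
$S=S^{-1}$, the $p$ elements $g_s$ with $s\neq s_0$ generate $\Gamma_+$. Take a
non-empty freely reduced word in these elements and their inverses. Write it in
the letters of $S$, and delete the pair $s_0^{-1}s_0$ at each junction
$g_sg_t^{-1}$. Every factor $g_s^{\pm1}$ keeps its letter $s^{\pm1}$, and the
junctions $g_sg_t$, $g_sg_t^{-1}$, $g_s^{-1}g_t$, $g_s^{-1}g_t^{-1}$ now read
\[
s\,s_0^{-1}\,t,\qquad s\,t^{-1},\qquad s^{-1}\,t,\qquad s^{-1}\,s_0\,t^{-1}.
\]
Here $s,t\neq s_0$, and $s\neq t$ in the two middle cases. The resulting word is
thus non-empty and reduced, hence non-trivial by Proposition \ref{main}. So
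$\Gamma_+$ is free of rank $p$ on these $g_s$.

Since $U\subseteq\Gamma_{p,+}$, Proposition \ref{main} also gives
$\Gamma_{p,+}=\Gamma_+U$ and $[\Gamma_{p,+}:\Gamma_+]=\#U$. By Theorem
\ref{Mumford}, $C_+:=X_{\Gamma_+}$ is a Mumford curve of genus $p$ and
$C_+\to X_{\Gamma_{p,+}}$ has degree $\#U$. As $\Gamma_+$ has index $2$ in
$\Gamma$, the element $s_0$ induces an involution of $C_+$, which lies over $w$.
Twist both curves by these involutions with respect to $\Q_{p^2}/\Q_p$. By
Theorem \ref{CD} we obtain a cover of $X(Dp,N)\otimes\Q_p$ of degree $\#U$,
whose source becomes isomorphic to $C_+$ over $\Q_{p^2}$.
\end{proof}

\section{Examples}\label{Sec5}

The first two examples show that $X(Dp,N)/w_p$ cannot be replaced by $X(Dp,N)$
in Theorem A. The prime $13$ splits in $\Q(\sqrt{-1})$ and in $\Q(\sqrt{-3})$,
so neither field embeds in a quaternion algebra ramified at $13$. For a prime
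$q\neq13$ the curve $X(13q,1)$ therefore has no elliptic points, and the genus
formula \cite[Theorem 39.4.20]{Vo} becomes
\begin{equation}\label{genus}
g(X(13q,1))=1+\frac{(13-1)(q-1)}{12}=q.
\end{equation}

\begin{example}\label{ex13}
Let $(D,N)=(13,1)$. Then $h(D,N)=1$ (see \cite[\S25.4]{Vo}) and
$\OO^\times=\{\pm1\}$, so $(ii)$ holds with $\xi=1$, as in \cite[Table 1]{AM}.
Let $p$ be an odd prime which is a non-zero square modulo $13$, such as $3$ or
$17$. Then $13$ splits in $\Q(\sqrt{-p})$, so $H$ has no element of norm $p$ and
trace $0$, and $(iii)$ holds. By \eqref{genus} the curve $X(13p,1)$ has genus
$p>(p+1)/2$. No curve of genus $(p+1)/2$ covers it, over any extension of
$\Q_p$.
\end{example}

\begin{example}
Let $\OO$ be the Hurwitz order, $\xi=2$ and $p=13$. This is one of the cases of
\cite[Ch.~IX]{GvdP}, with $\#U=12$ and $C$ of genus $7$. By \eqref{genus} the
curve $X(26,1)$ has genus $2$, so by the Riemann--Hurwitz formula any cover of
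it of degree $12$ has genus at least $13$. The curve $C_+$ attains this bound.
\end{example}

\begin{example}\label{ex7}
For $(D,N)=(7,1)$ the class number is $1$ (see \cite[\S25.4]{Vo}), but this case
is excluded in \cite{AM} because no $\xi$ satisfies $(ii)$. In
$H=\left(\frac{-1,-7}{\Q}\right)$ take the maximal order of all
$(a+bi+cj+dk)/2$ with $a,b,c,d\in\Z$ and $a-c$, $b-d$ even. Its units are
$\pm1,\pm i$. Solving $a^2+b^2+7c^2+7d^2=12$, we find that the elements of norm
$3$ form the disjoint union of
\[
\St:=\{(\pm1\pm2i\pm j)/2\}\qquad\text{and}\qquad
\St\, i=\{(\pm2\pm i\pm k)/2\}.
\]
So Remark \ref{general} applies with $p=3$. The classes of the four quaternions
$(1\pm2i\pm j)/2$ generate a Schottky group of rank $2$, whose Mumford curve is
a double cover of $(X(21,1)/w_3)\otimes\Q_3$.
\end{example}

\end{document}
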